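\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak{X}^{1}(M)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Weak Specification and Hyperbolicity]{A Direct Proof of Hyperbolicity for Flows with Robust or Generic Weak Specification}
\author{Claude}
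\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37D20; Secondary: 37C10, 37C20}
\keywords{Specification property; hyperbolic sets; Anosov flows}

\begin{abstract}
Arbieto, Senos and Sodero proved that an isolated set of a vector field which has the weak specification property $C^1$-robustly is topologically mixing and hyperbolic, and that a $C^1$-generic vector field with weak specification is Anosov. We give a direct proof of both results. Its only perturbation tools are the Kupka--Smale theorem, Franks' lemma and Pugh's closing lemma. In place of the structure theorems for star flows, we use specification itself to build a periodic orbit that is too weakly contracting.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in differentiable dynamics is which topological properties force hyperbolicity when they persist under perturbation. Transitivity does so for surface diffeomorphisms, by Ma\~n\'e \cite{Ma}, and for flows on closed $3$-manifolds, by Doering \cite{D}. One can ask the same question about a residual set of systems instead of an open one.

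Bowen's specification property \cite{Bo} asks that orbit segments which are far enough apart in time can be followed by one orbit. Its weak form asks this for two segments only. Sakai, Sumi and Yamamoto \cite{SSY} showed that for diffeomorphisms its $C^1$-robust presence implies hyperbolicity. Arbieto, Senos and Sodero \cite{ASS} proved the corresponding theorems for flows, both robust and generic. Bomfim and Varandas \cite{BV} later adapted their scheme to the gluing orbit property.

The proof in \cite{ASS} first shows that the critical orbits of all nearby flows are hyperbolic, which is known as the star condition. The passage from there to uniform hyperbolicity is the hard step, and it is quoted. In the robust case it comes from the theorems of Zhu, Gan and Wen \cite{ZGW} and Metzger and Morales \cite{MM} on sectional hyperbolicity, and singularities are then removed with Hayashi's connecting lemma \cite{H}. In the generic case it comes from the theorem of Gan and Wen \cite{GW} on nonsingular star flows.

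In this paper we carry out that step directly, by one argument which serves both cases. The star condition gives a dominated splitting $E\oplus F$ of the normal bundle. It also shows that a long periodic orbit which contracts $E$ must do so at a definite rate. If $E$ were not uniformly contracted, the set would contain two kinds of orbits, one contracting $E$ and one not. Two applications of weak specification combine them into an almost closed segment with a small rate of contraction. The contraction mapping principle closes this segment, and the resulting periodic orbit violates the bound on the rate. We need no sectional hyperbolicity, no ergodic closing lemma and no selecting lemma. Singularities are excluded by a dimension count, before any splitting is constructed.

Several ingredients are not ours. The dimension count of Lemma \ref{l.two} is the argument of \cite{SSY,ASS}. The estimates of Lemma \ref{l.cocycle} are due to Liao \cite{L1} and Ma\~n\'e \cite{Ma}. We prove them in full, shortening the first one by averaging a trace. The closing argument of Section \ref{s.hyp}, with its weighted norms, is a special case of the shadowing lemma of Liao \cite{L2} and Gan \cite{G}, and it too is proved here. The plan of reaching a contradiction through weak periodic orbits also goes back to Liao; see \cite{W}. Our main contribution is the observation that his selection procedure can be replaced by the short Lemma \ref{l.loop}.

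Section 2 contains the definitions and statements. Section 3 draws three consequences from weak specification, and Section 4 treats periodic orbits. Section 5 proves hyperbolicity when there are no singularities. Sections 6 and 7 deduce the robust and the generic theorem, and Section 8 comments on the scope of the method.

\section{Statement of the Results}

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge3$, and $\XX$ is the space of $C^1$ vector fields with the $C^1$ topology. The flow of $X$ is $X_t$. A \emph{critical orbit} is a singularity or a periodic orbit. The \emph{index} of a hyperbolic critical orbit is the dimension of its stable manifold. A vector field is \emph{Kupka--Smale} if its critical orbits are hyperbolic and all their stable and unstable manifolds meet transversely. By the Kupka--Smale theorem \cite{PM}, such fields are residual in $\XX$.

\begin{definition}
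A compact invariant set $\Lambda$ has the \emph{weak specification property} if for each $\eps>0$ there is $K>0$ with the following property. Given $x_1,x_2\in\Lambda$ and intervals $[a_1,b_1]$, $[a_2,b_2]$ with $a_2\ge b_1+K$, some $z\in\Lambda$ satisfies
\[
\dist(X_t(z),X_t(x_i))<\eps\qquad\text{for } t\in[a_i,b_i],\ i=1,2.
\]
\end{definition}

Write $\Lambda_Y(U)=\bigcap_{t\in\R}Y_t(U)$. A nonempty set $\Lambda$ is \emph{isolated} if $\Lambda=\Lambda_X(U)$ for a compact neighborhood $U$ of $\Lambda$, called an \emph{isolating block}.

\begin{definition}
An isolated set has the weak specification property \emph{robustly} if there are an isolating block $U$ and a neighborhood $\SU$ of $X$ such that $\Lambda_Y(U)$ has the weak specification property for every $Y\in\SU$.
\end{definition}

The set $\Lambda$ is \emph{topologically mixing} if any two nonempty relatively open sets $V,V'\subset\Lambda$ satisfy $X_t(V)\cap V'\neq\emptyset$ for all large $t$. It is \emph{hyperbolic} if there is a continuous invariant splitting $T_\Lambda M=E^s\oplus\langle X\rangle\oplus E^u$ such that $\|DX_t|E^s\|$ and $\|DX_{-t}|E^u\|$ decay exponentially as $t\to+\infty$, uniformly on $\Lambda$. The flow is \emph{Anosov} if $M$ is hyperbolic.

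The first two statements are Theorem 2.4 and Corollary 2.5 of \cite{ASS}.

\begin{theorem}\label{t.robust}
An isolated set with the weak specification property robustly is hyperbolic and topologically mixing.
\end{theorem}

\begin{corollary}\label{c.global}
If $M$ has the weak specification property robustly for $X$, then $X_t$ is a topologically mixing Anosov flow.
\end{corollary}

The case $\Lambda=M$ of the next statement is Theorem 2.6 of \cite{ASS}.

\begin{theorem}\label{t.generic}
There is a residual set $\SR\subset\XX$ such that, for $X\in\SR$, every isolated set with the weak specification property is hyperbolic.
\end{theorem}

\section{Consequences of Weak Specification}

In this section $\Lambda$ is a nonempty compact invariant set of $X$ with the weak specification property. Measures are invariant probability measures.

\begin{lemma}\label{l.glue}
Let $\eps>0$, let $K$ be given by weak specification, and let $G\ge K$. For all $x,y\in\Lambda$ there is $z\in\Lambda$ with
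\[
\dist(X_{-t}(z),X_{-t}(x))\le\eps,\qquad \dist(X_{G+t}(z),X_t(y))\le\eps\qquad(t\ge0).
\]
Moreover, $\Lambda$ is topologically mixing. Either $\Lambda$ is a single singularity, or $\Lambda=\omega(x)$ for some non-critical point $x\in\Lambda$.
\end{lemma}

\begin{proof}
Apply the definition to $x$ and $X_{-G}(y)$ on the intervals $[-k,0]$ and $[G,G+k]$, and take a limit point as $k\to\infty$. The case $t=0$ gives mixing, and Baire's theorem then gives $x\in\Lambda$ with $\omega(x)=\Lambda$. If $x$ is critical, it is a singularity, because a periodic orbit is not mixing.
\end{proof}

We say that $z$ \emph{joins the past of $x$ to the future of $y$} with precision $\eps$.

\begin{lemma}\label{l.two}
If $X$ is Kupka--Smale and $O\ne O'$ are critical orbits in $\Lambda$, then both are periodic and they have the same index.
\end{lemma}

\begin{proof}
Join the past of a point of $O$ to the future of a point of $O'$. If the precision is fine enough, this gives a regular point of $W^u(O)\cap W^s(O')$. The intersection is transverse and contains the flow direction. By this and the symmetric argument,
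\[
\dim W^u(O)+\dim W^s(O')\ge d+1,\qquad \dim W^u(O')+\dim W^s(O)\ge d+1.
\]
The sum $\dim W^s+\dim W^u$ is $d$ for a singularity and $d+1$ for a periodic orbit. Adding the inequalities shows that both orbits are periodic and that both inequalities are equalities. Hence the indices agree.
\end{proof}

The next lemma is the key step. For a continuous function $c:\Lambda\to\R$, put $\|c\|=\max|c|$ and
\[
S(x,t)=\int_0^t c(X_u(x))\,du\qquad(t\in\R).
\]
It is essential that the constant $b$ below does not depend on $\delta$.

\begin{lemma}\label{l.loop}
Let $\lambda>0$, and let $\mu_+,\mu_-$ be ergodic measures on $\Lambda$ with $\int c\,d\mu_+\ge4\lambda$ and $\int c\,d\mu_-\le-4\lambda$. Then there are a non-critical point $z\in\Lambda$ and $b\ge0$ with the following property. For all $\delta,\tau>0$ there are $x\in\Lambda$, a positive multiple $T$ of $\tau$, and $\bar c\in[-\lambda,\lambda]$ such that
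\begin{enumerate}
\item[(i)] $x$ and $X_T(x)$ are within distance $\delta$ of $z$;
\item[(ii)] $s(t)=S(x,t)-\bar c\,t$ satisfies $s(T)=0$ and $s\le b$ on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps$ so that $c$ differs by at most $\lambda/2$ at points within distance $\eps$. With precision $\eps$, join the past of a $\mu_+$-typical point to the future of a $\mu_-$-typical point. By Birkhoff's theorem, the resulting point $z$ satisfies
\begin{equation}\label{e.z}
S(z,t)\le b-3\lambda|t|\qquad(t\in\R)
\end{equation}
for some $b\ge0$. In particular $z$ is not critical.

We now put the two halves of the orbit of $z$ together in the opposite order. Assume $\delta\le\eps$, and let $K$ correspond to $\delta$. For large $t_1$, \eqref{e.z} and continuity give $t_2>0$ with $S(z,-t_2)=S(z,t_1)$. Choose $G\in[K,K+\tau]$ so that $T=t_1+G+t_2$ is a multiple of $\tau$. Specification gives $x\in\Lambda$ with
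\begin{align*}
\dist(X_t(x),X_t(z))&\le\delta\qquad(0\le t\le t_1),\\
\dist(X_{T-t}(x),X_{-t}(z))&\le\delta\qquad(0\le t\le t_2).
\end{align*}
This proves (i). The integrals of $c$ over the two pieces of the orbit of $z$ cancel, so
\[
|S(x,T)|\le \lambda T/2+(K+\tau)\|c\|\le\lambda T
\]
for large $t_1$. Put $\bar c=S(x,T)/T$. Then $s(0)=s(T)=0$. Integrating $c-\bar c$ from either end and using \eqref{e.z}, we get
\begin{align*}
s(t)&\le S(z,t)+2\lambda t\le b-\lambda t&&(0\le t\le t_1),\\
s(T-t)&\le S(z,-t)+2\lambda t\le b-\lambda t&&(0\le t\le t_2).
\end{align*}
In the remaining interval, $s\le b-\lambda t_1+(K+\tau)(\|c\|+\lambda)$, which is at most $b$ for large $t_1$.
\end{proof}

\section{Periodic Orbits}

At a regular point $x$ let $N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t:N_x\to N_{X_t(x)}$ is $DX_t$ followed by orthogonal projection. For bounded $t$ its norm is bounded, uniformly for vector fields near $X$. For a hyperbolic periodic orbit, $N^s$ and $N^u$ denote the stable and unstable bundles of $\psi_t$.

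\subsection*{Perturbation tools}

A small change of the linear part of a given critical orbit can be realized by a small perturbation which keeps the orbit and is supported near it \cite{PM}. This gives the following fact.

\begin{itemize}
\item[(P)] An arbitrarily small perturbation, supported near a critical orbit, makes that orbit hyperbolic. For a non-hyperbolic periodic orbit this can be done in two ways with different indices, by multiplying the linear return map by $1\pm\eta$ for small $\eta>0$.
\end{itemize}

Franks' lemma is the version that is uniform in the period. See \cite[Theorem A.1]{BGV}, restated in \cite[Lemma 2.5]{GY}.

\begin{lemma}[Franks' lemma]\label{l.franks}
For each neighborhood $\SU$ of $X$ there are a neighborhood $\SV$ of $X$ and $\eps>0$ with the following property. Let $p$ be a periodic point of $Y\in\SV$ of period $T\ge1$, and let $0=t_0<\dots<t_n=T$ have steps in $[1,2]$. Let $A_j$ be the linear Poincar\'e map of $Y$ from $Y_{t_j}(p)$ to $Y_{t_{j+1}}(p)$. Then any linear isomorphisms $A'_j$ with $\|A'_j-A_j\|\le\eps$ are the corresponding maps of some $Z\in\SU$ which equals $Y$ on the orbit of $p$.
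\end{lemma}

We use the closing lemma \cite{P,PR} together with the location of its perturbation. The form below can also be read off from \cite{WX}, as stated in \cite[Lemma 2.1]{WY}, by taking the two points there to be equal.

\begin{lemma}[Pugh's closing lemma]\label{l.pugh}
Let $x\in\omega(x)$ be non-critical and let $\SU$ be a neighborhood of $X$. There is $\ell>0$ such that, for every $\delta>0$, some $Y\in\SU$ equals $X$ outside the $\delta$-neighborhood of $X_{[0,\ell]}(x)$ and has a periodic orbit passing within $\delta$ of $x$.
\end{lemma}

\begin{corollary}\label{c.close}
Let $\Lambda=\omega(x)$ with $x\in\Lambda$ non-critical. There are fields $Y_k\to X$ with periodic orbits $\gamma_k\to\Lambda$ in the Hausdorff metric, whose periods tend to infinity. Given a critical orbit $O$ of $X$, we may require that $Y_k=X$ near $O$.
\end{corollary}

\begin{proof}
Let $\phi:M\to[0,1]$ be smooth, equal to $1$ near $\Lambda$ and to $0$ outside the $1/k$-neighborhood of $\Lambda$. Apply Lemma \ref{l.pugh} to $\phi X$. We get a field $\phi X+\xi$ with a periodic orbit $\gamma_k$ passing within $1/k$ of $x$, where $\|\xi\|_{C^1}<1/k$ and $\xi$ is supported in $\{\phi=1\}\setminus O$. Since $\phi X+\xi=\phi\,(X+\xi)$, the curve $\gamma_k$ lies in $\{\phi>0\}$ and is a periodic orbit of $Y_k=X+\xi$. The orbit of $x$ is dense in $\Lambda$, so $\gamma_k\to\Lambda$. The periods tend to infinity because $x$ is not critical.
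\end{proof}

\subsection*{Estimates along periodic orbits}

Consider a cycle of isomorphisms $A_j:N_j\to N_{j+1}$, $j\in\Z/n\Z$, between Euclidean spaces of dimension at most $d$. Write $A^k$ for a composition of $k$ consecutive maps, or of their inverses if $k<0$. Call the cycle \emph{$\eps$-robust} if the return map of $(R_jA_j)$ is hyperbolic whenever all $\|R_j-I\|\le\eps$. Let $E_j$ and $F_j$ be its stable and unstable spaces.

\begin{lemma}\label{l.cocycle}
For $0<\eps<1$ there are $C\ge1$, $\kappa>0$ and $n_0$ such that every $\eps$-robust cycle has the following properties.
\begin{enumerate}
\item[(a)] If $0=j_0<\dots<j_k=n$, then
$\prod_{i=1}^k\|A^{j_i-j_{i-1}}|E_{j_{i-1}}\|\le C^ke^{-\kappa n}$.
\item[(b)] If $n\ge n_0$, the projection $P_j$ onto $E_j$ along $F_j$ has norm at most $C$, and $\|A^m|E_0\|\,\|A^{-m}|F_m\|\le Ce^{-\kappa m}$ for $0<m<n$.
\end{enumerate}
\end{lemma}

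\begin{proof}
(a) Assume $E_0\ne0$ and put $\eta=\eps/3$. Let $B_i=A^{j_i-j_{i-1}}|E_{j_{i-1}}$ attain its norm at the unit vector $v_i$, and put $v_{k+1}=v_1$. Let $H_i$ be the rank one endomorphism of $N_{j_i}$ of norm $\eta$ which sends $B_iv_i$ to $\eta\|B_i\|v_{i+1}$. Multiply every $A_j$ by $1+\eta$, and insert $I\pm H_i$ at each index $j_i$. This $\eps$-perturbation preserves the spaces $E_j$, and shrinking $\eta$ to $0$ joins it to $A$ through perturbations of the same kind. Along this path no eigenvalue crosses the unit circle. So for every choice of signs
\[
(1+\eta)^n\,\bigl|\tr\bigl((I\pm H_k)B_k\cdots(I\pm H_1)B_1\bigr)\bigr|\le d,
\]
the trace being taken on $E_0$. Multiply the trace by the product of the signs and average over all choices. Only $\tr(H_kB_k\cdots H_1B_1)=\eta^k\prod\|B_i\|$ survives. Hence
\begin{equation}\label{e.trace}
\prod_{i=1}^k\|B_i\|\le d\,\eta^{-k}(1+\eta)^{-n}.
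\end{equation}

(b) Assume that $E_0$ and $F_0$ are both nonzero. The inverse cycle is $\eps/2$-robust, so (a) with $k=1$ shows that $A^n|E_j$ and $A^{-n}|F_j$ are uniformly small for large $n$. If $u\neq0$ and $|u'-u|\le\eps|u|$, then $u'=Ru$ with $\|R-I\|\le\eps$. Hence a nonzero orbit of an $\eps$-robust cycle cannot be closed up in one turn by such jumps at distinct indices, since that would create the eigenvalue $1$.

For unit vectors $v\in E_j$ and $w\in F_j$, the map $A^n$ sends $v+A^{-n}w$ to $A^nv+w$. One jump would close this orbit if $|v-w|<\eps/2$ and $n$ were large. So for large $n$ we always have $|v-w|\ge\eps/2$, which gives $\|P_j\|\le4/\eps$.

Put $\eta'=\eps^2/12$ and $\tilde A_j=(I+\eta'P_{j+1})A_j$. This cycle is $\eps/3$-robust. It equals $(1+\eta')A_j$ on $E_j$ and $A_j$ on $F_j$. Since $\eta'<\eta$, the maps $\tilde A^n|E_0$ and $\tilde A^{-n}|F_m$ have norm at most $1$ for large $n$, by \eqref{e.trace}. For nonzero $v\in E_0$ and $w\in F_m$, consider the loop
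\[
v+\tilde A^{-m}w\ \xrightarrow{\ \tilde A^m\ }\ \tilde A^mv+w\ \rightsquigarrow\ \tilde A^mv+\tilde A^{-n}w\ \xrightarrow{\ \tilde A^{n-m}\ }\ \tilde A^nv+\tilde A^{-m}w\ \rightsquigarrow\ v+\tilde A^{-m}w.
\]
Its two jumps have sizes at most $2|w|$ and $2|v|$. Put $Q=1+6/\eps$ and rescale $w$ so that $|\tilde A^mv|=Q|w|$. The first jump then has relative size at most $\eps/3$. So would the second if $|\tilde A^{-m}w|\ge Q|v|$, and this is impossible. Therefore
\[
(1+\eta')^m|A^mv|\,|A^{-m}w|=|\tilde A^mv|\,|\tilde A^{-m}w|\le Q^2|v||w|.\qedhere
\]
\end{proof}

We say that $X$ is \emph{star near $\Lambda$} if there are neighborhoods $V$ of $\Lambda$ and $\SU$ of $X$ such that every periodic orbit in $V$ of every $Y\in\SU$ is hyperbolic. The \emph{mean} of a function on a periodic orbit is its time average.

\begin{proposition}\label{p.dom}
Let $\Lambda$ be the $\omega$-limit set of one of its non-critical points. Suppose that $\Lambda$ has no singularities and that $X$ is star near $\Lambda$. Then there are a continuous $\psi_t$-invariant splitting $N_\Lambda=E\oplus F$, a number $\lambda>0$ and $m\in\N$ such that, if $E\neq0$, the function
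\[
a(x)=\frac1m\log\|\psi_m|E_x\|
\]
has the following properties.
\begin{enumerate}
\item $\|\psi_{-m}|F_{X_m(x)}\|\le e^{-m(a(x)+8\lambda)}$ for all $x\in\Lambda$.
\item $\int a\,d\mu\le-8\lambda$ for some ergodic measure $\mu$ on $\Lambda$.
\item If $\gamma\subset\Lambda$ is a periodic orbit of sufficiently long period and $E|\gamma\subset N^s$, then the mean of $a$ on $\gamma$ is at most $-8\lambda$.
\end{enumerate}
The same holds for $-X$, with $E$ and $F$ exchanged.
\end{proposition}

\begin{proof}
Let $\gamma\subset V$ be a periodic orbit, of large period $T$, of a field $Y$ near $X$. Starting at any $p\in\gamma$, cut $\gamma$ at the times $0,1,\dots,n-1,T$, where $n=\lfloor T\rfloor$. By Lemma \ref{l.franks}, the resulting cycle is $\eps$-robust, with $\eps$ independent of $Y$, $\gamma$ and $p$. Take $C$ and $\kappa$ from Lemma \ref{l.cocycle}. Put $\lambda=\kappa/10$ and fix $m$ with $\log C\le\lambda m$.

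Apply (a) with $k=\lfloor n/m\rfloor$ and $j_i=im$ for $i<k$. The last block lasts less than $2m$, so
\[
\sum_{i=0}^{k-1}\log\|\psi^Y_m|N^s_{Y_{im}(p)}\|\le k\log C-\kappa km+O(1)\le-9\lambda km+O(1),
\]
with $O(1)$ independent of $Y$, $\gamma$ and $p$. Averaging over $p$, we find for large $T$ that
\begin{equation}\label{e.mean}
\text{the mean of }\ \tfrac1m\log\|\psi^Y_m|N^s\|\ \text{ on $\gamma$ is at most }-8\lambda.
\end{equation}

Now take $\gamma_k\to\Lambda$ from Corollary \ref{c.close}, all of the same index after passing to a subsequence. Every $x\in\Lambda$ is a limit of points $p_k\in\gamma_k$. By (b), any accumulation point of the splittings $N^s_{p_k}\oplus N^u_{p_k}$ is a splitting $N_x=E_x\oplus F_x$. Transported along the orbit of $x$, it has projections of norm at most $C$ and satisfies
\begin{equation}\label{e.dom}
\|\psi_j|E_y\|\,\|\psi_{-j}|F_{X_j(y)}\|\le Ce^{-\kappa j}\qquad(j\in\N)
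\end{equation}
at every point $y$ of that orbit.

As usual, such a splitting is determined by its dimensions. Indeed, suppose $E'_x\oplus F'_x$ is another one, with $v\in E_x\setminus E'_x$ and $v'\in E'_x\setminus E_x$. Then \eqref{e.dom} makes both $|\psi_jv|/|\psi_jv'|$ and its reciprocal tend to $0$, which is absurd. Backward iteration treats $F$. The conditions on the splitting are closed, so uniqueness shows that $E\oplus F$ is invariant and continuous. It also shows that $N^s_{p_k}\to E_x$ whenever $p_k\in\gamma_k$ tends to $x$.

Property (1) follows from \eqref{e.dom}, and (3) follows from \eqref{e.mean}. By \eqref{e.mean} again, any weak limit of the measures carried by the $\gamma_k$ gives $a$ an integral at most $-8\lambda$. One of its ergodic components satisfies (2). For $-X$, use the same orbits $\gamma_k$ with time reversed.
\end{proof}

\section{Hyperbolicity without Singularities}\label{s.hyp}

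\begin{theorem}\label{t.key}
Let $\Lambda$ be an isolated set with the weak specification property and without singularities. If $X$ is star near $\Lambda$, then $\Lambda$ is hyperbolic.
\end{theorem}

\begin{proof}
By Lemma \ref{l.glue}, Proposition \ref{p.dom} applies. We show that $\psi_t$ contracts $E$ uniformly, assuming $E\ne0$. Put $c=a+4\lambda$ and define $S$ as in Section 3. There is $C_0$ such that, for $x\in\Lambda$ and $t\ge0$,
\begin{equation}\label{e.rates}
\|\psi_t|E_x\|\le C_0e^{S(x,t)-4\lambda t},\qquad
\|\psi_{-t}|F_{X_t(x)}\|\le C_0e^{-S(x,t)-4\lambda t}.
\end{equation}
To see this, cut $[0,t]$ at the points of $u+m\Z$. Bound each full block using the definition of $a$, or property (1), and average the logarithms over $u\in[0,m)$.

If every ergodic measure on $\Lambda$ has $\int a<0$, then the time averages of $a$ over long intervals are uniformly negative, and $E$ is uniformly contracted by \eqref{e.rates}. Suppose then that some ergodic measure has $\int a\ge0$. Together with property (2), this lets us apply Lemma \ref{l.loop} to $c$. It gives $z$ and $b$. We shall close the segments of that lemma and contradict property (3).

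\smallskip
\emph{Poincar\'e maps.} Fix $\tau$ with $C_0e^{-3\lambda\tau}\le1/4$, and put $\Theta=e^{\tau(\|c\|+\lambda)}$. On $N_y=E_y\oplus F_y$ use the norm $\max(|w^E|,|w^F|)$, which is uniformly equivalent to the Riemannian one. Let $N_y(r)$ be the closed $r$-ball.

Let $y,y'\in\Lambda$, with $y'$ close to $X_\tau(y)$. Flowing for a time close to $\tau$ defines a Poincar\'e map between the normal discs at $y$ and $y'$. In exponential coordinates it is a $C^1$ map $g:N_y(r)\to N_{y'}$, for a uniform small $r$. The map, its derivative and the transit time depend continuously on $y$, $y'$ and the point of $N_y(r)$. If $y'=X_\tau(y)$, then $g(0)=0$ and $Dg(0)=\psi_\tau$.

Write $g=L+h$, where $L$ is the block diagonal part of $Dg(0)$ with respect to $E\oplus F$. By compactness, for every small $r>0$ there is $\delta\in(0,r)$ such that $\dist(X_\tau(y),y')\le2\delta$ implies
\begin{equation}\label{e.local}
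\begin{gathered}
\Lip(h|N_y(r))\le\frac1{4\Theta},\qquad |h(0)|\le\frac{e^{-b}r}{4},\\
\|L|E_y\|\le2\|\psi_\tau|E_y\|,\qquad\|(L|F_y)^{-1}\|\le2\|\psi_{-\tau}|F_{X_\tau(y)}\|.
\end{gathered}
\end{equation}

\smallskip
\emph{Closing the segment.} Take $x$, $T=n\tau$, $\bar c$ and $s$ from Lemma \ref{l.loop}, for this $\delta$. For $0\le j<n$ put
\[
x_j=X_{j\tau}(x),\qquad\theta_j=e^{s(j\tau)-b}\le1,
\]
and read indices modulo $n$. Let $g_j=L_j+h_j$ be the Poincar\'e map from $x_j$ to $x_{j+1}$. Since $s(T)=s(0)$, we have $\theta_{j+1}/\theta_j=e^{S(x_j,\tau)-\bar c\tau}$ for every $j$. So \eqref{e.rates}, \eqref{e.local} and $|\bar c|\le\lambda$ give
\[
\|L_j|E\|\le\frac12\,\frac{\theta_{j+1}}{\theta_j},\qquad
\|(L_j|F)^{-1}\|\le\frac12\,\frac{\theta_j}{\theta_{j+1}},\qquad
\frac{\theta_j}{\theta_{j+1}}\le\Theta .
\]
Give $\bigoplus_jN_{x_j}$ the norm $\|w\|=\max_j|w_j|/\theta_j$, and define
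\[
(\SL w)_{j+1}=L_jw_j,\qquad\SH(w)_{j+1}=h_j(w_j).
\]
Both $\SL|E$ and $(\SL|F)^{-1}$ have norm at most $1/2$, so $\|(I-\SL)^{-1}\|\le2$. Because $\theta_j\le1$, the map $\SH$ is defined on the ball $\|w\|\le r$, and it is $1/4$-Lipschitz there. The only $h_j(0)$ that can be nonzero is $h_{n-1}(0)$. It lies in the factor of weight $\theta_0=e^{-b}$, so $\|\SH(0)\|\le r/4$. Hence $(I-\SL)^{-1}\SH$ is a contraction of the ball into itself. Its fixed point satisfies $w_{j+1}=g_j(w_j)$ for all $j$, so the points $\exp_{x_j}(w_j)$ lie on a periodic orbit $\gamma$ of $X$.

\smallskip
\emph{The contradiction.} Let $r\to0$. The orbit $\gamma$ follows $X_{[0,T]}(x)$ step by step, at distance $o(1)$ and with transit times $\tau+o(1)$, uniformly in $n$. Since $\Lambda$ is isolated, $\gamma\subset\Lambda$ for small $r$. The mean of $c$ on $\gamma$ is $\bar c+o(1)$, whether our loop covers $\gamma$ once or several times. Thus the mean of $a$ on $\gamma$ lies in $[-6\lambda,-2\lambda]$ for small $r$. In particular $E|\gamma\subset N^s$, by \eqref{e.rates}. The period of $\gamma$ tends to infinity, because $\gamma$ passes ever closer to the non-critical point $z$. This contradicts property (3).

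So $\psi_t$ contracts $E$ uniformly. The same argument for $-X$ shows that $\psi_{-t}$ contracts $F$ uniformly.

\smallskip
It remains to pass from $\psi_t$ to $DX_t$, which is standard \cite{D}. For $v\in E_x$ write $DX_tv=\psi_tv+\beta_v(t)X(X_t(x))$. As $|X|$ is bounded below on $\Lambda$, the oscillation of $\beta_v$ on $[t,t+1]$ is at most a constant times $|\psi_tv|$. So $\beta_v(t)$ converges, uniformly and exponentially fast, to a limit $\beta_v(\infty)$. The vectors $v-\beta_v(\infty)X(x)$ form a continuous, invariant and uniformly contracted bundle $E^s$. In the same way $F$ gives $E^u$, and $T_\Lambda M=E^s\oplus\langle X\rangle\oplus E^u$.
\end{proof}

\section{Proof in the Robust Case}

Let $\Lambda$, $U$ and $\SU$ be as in the definition of robust weak specification. After shrinking $\SU$, we may assume that it is open and that $\Lambda_Y(U)$ lies in the interior of $U$ for all $Y\in\SU$.

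\begin{proposition}\label{p.critical}
Let $Y\in\SU$. Unless $\Lambda_Y(U)$ is a single singularity, each critical orbit in it is a hyperbolic periodic orbit.
\end{proposition}

\begin{proof}
Let $O\subset\Lambda_Y(U)$ be a critical orbit. By Lemma \ref{l.glue} and Corollary \ref{c.close}, some field in $\SU$ equals $Y$ near $O$ and has a periodic orbit $O'\ne O$ in the interior of $U$. Use (P) to make $O'$ and then $O$ hyperbolic. If $O$ was a non-hyperbolic periodic orbit, give it an index different from that of $O'$. Both orbits persist in $U$ for a nearby Kupka--Smale field in $\SU$. By Lemma \ref{l.two} they are periodic and have the same index. So $O$ was neither a singularity nor a non-hyperbolic periodic orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.robust}]
Mixing is part of Lemma \ref{l.glue}. By Proposition \ref{p.critical}, $X$ is star near $\Lambda$, and either $\Lambda$ has no singularities or $\Lambda$ is a single singularity $\sigma$. In the first case Theorem \ref{t.key} applies.

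In the second case, suppose that $DX(\sigma)$ has an eigenvalue on the imaginary axis. Take a chart centered at $\sigma$ and a bump function $\chi$ equal to $1$ near $0$. For small $\rho$ the field
\[
Y(x)=X(x)+\chi(x/\rho)\bigl(DX(0)x-X(x)\bigr)
\]
belongs to $\SU$ and is linear near $\sigma$. It therefore has other critical orbits arbitrarily close to $\sigma$. So $\Lambda_Y(U)$ contains a singularity without being reduced to it, against Proposition \ref{p.critical}. Hence $\sigma$ is hyperbolic.
\end{proof}

Corollary \ref{c.global} is the case $U=M$.

\section{Proof in the Generic Case}

\begin{proof}[Proof of Theorem \ref{t.generic}]
Let $V$ range over the finite unions of members of a countable basis of $M$. Let $\SO_{i,V}$ be the open set of fields which have a hyperbolic periodic orbit of index $i$ contained in $V$. Let $\SR$ be the set of Kupka--Smale fields lying on the boundary of no $\SO_{i,V}$. It is residual, and for $X\in\SR$,
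\begin{equation}\label{e.generic}
X\in\overline{\SO_{i,V}}\quad\Longrightarrow\quad X\in\SO_{i,V}.
\end{equation}

Let $X\in\SR$, and let $\Lambda$ be an isolated set with the weak specification property and isolating block $U$. If $\Lambda$ is a single singularity, it is hyperbolic because $X$ is Kupka--Smale. Otherwise choose $V$ with $\Lambda\subset V\subset U$. Lemma \ref{l.glue}, Corollary \ref{c.close} and (P) show that $X\in\overline{\SO_{i,V}}$ for some $i$. By \eqref{e.generic}, $\Lambda$ contains a periodic orbit of index $i$.

By Lemma \ref{l.two}, $\Lambda$ has no singularities and no periodic orbit of another index. By \eqref{e.generic} again, a neighborhood of $X$ misses $\overline{\SO_{j,V}}$ for all $j\ne i$. But by (P), a field with a non-hyperbolic periodic orbit in $V$ lies in the closures of two of the sets $\SO_{j,V}$ with different $j$. So $X$ is star near $\Lambda$, and Theorem \ref{t.key} applies.
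\end{proof}

\section{Further Remarks}

Theorem \ref{t.key} assumes weak specification for $X$ alone, and never compares the indices of periodic orbits of different vector fields. Robustness and genericity serve only to obtain the star condition and to deal with singularities.

The argument does not reprove the theorem of \cite{GW}, since Lemma \ref{l.loop} has no counterpart for a general star flow. Nor does it address the incompressible variant mentioned at the end of \cite{ASS}, because the perturbations in (P) and in Lemma \ref{l.cocycle} do not preserve volume.

\end{document}
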